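\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Question}[The]{Question}
\newtheorem{The-Def}[The]{Theorem and Definition}
\newtheorem{Lem-Def}[The]{Lemma and Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Vol}{\mathrm{Vol}}

\begin{document}

\begin{center}
{\Large\bf The Generalised Volume of a Hermitian-Symplectic Aeppli Class as a Least Symplectic Volume}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1ex}

\noindent{\small{\bf Abstract.} Dinew and Popovici attached an energy to the Hermitian-symplectic metrics of a given Aeppli class. They proved that, on a compact complex threefold, its critical points are the K\"ahler metrics of the class and its sum with the volume is constant. We give a short, elementary proof of both statements. The sum is the least volume of a symplectic form having the metric as its $(1,\,1)$-part, so it is constant by Stokes's theorem. Consequently, only the volume needs to be differentiated to find the critical points. The transformation law of the torsion form follows at once from the same argument.}

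\section{Introduction}\label{section:Introduction}

Fix a compact complex manifold $X$ of dimension $n$. All forms will be $C^\infty$, and Hermitian metrics will be identified with positive definite $(1,\,1)$-forms $\omega$. By a {\bf completion} of $\omega$ we mean an element of
$${\cal C}(\omega):=\{\Omega \mbox{ real $2$-form on } X\,\mid\, d\Omega=0,\ \ \Omega^{1,\,1}=\omega\}.$$
The metric is called {\bf Hermitian-symplectic} (H-S) if it has a completion. The completions are then symplectic forms taming the complex structure. A K\"ahler metric is a completion of itself, and much of the interest in H-S metrics comes from the following

\begin{Question}\label{Question:S-T} (Streets-Tian [ST10, Question 1.7]) When $n\geq 3$, can $X$ carry an H-S metric but no K\"ahler metric?
\end{Question}

Dinew and Popovici [DP21] proposed a variational approach to this question, built on two theorems about threefolds. The purpose of this note is to simplify the proofs of both.

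\subsection{The energy functional and its critical points}\label{subsection:Introd_functional}

Every completion of an H-S metric $\omega$ has the shape $\rho+\omega+\bar\rho$ with $\rho$ of bidegree $(2,\,0)$. The form $\rho$ of least $L^2_\omega$-norm that occurs in this way is the {\bf $(2,\,0)$-torsion form} $\rho_\omega$ of $\omega$. (See Lemma and Definition \ref{Lem-Def:torsion}.) With $dV_\omega:=\omega^n/n!$, the {\bf energy} and the {\bf volume} of $\omega$ are
$$F(\omega):=||\rho_\omega||^2_\omega=\int\limits_X|\rho_\omega|^2_\omega\,dV_\omega \hspace{3ex}\mbox{and}\hspace{3ex} \Vol_\omega(X):=\int\limits_XdV_\omega.$$
We view them as functions on the set ${\cal S}_{\{\omega_0\}}$ of metrics Aeppli cohomologous to a given H-S metric $\omega_0$.

\begin{The}\label{The:critical} ([DP21, Theorem 1.4]) Let $\omega_0$ be an H-S metric on a compact complex threefold $X$. A metric $\omega\in{\cal S}_{\{\omega_0\}}$ is a {\bf critical point} of $F:{\cal S}_{\{\omega_0\}}\to[0,\,+\infty)$ if and only if it is {\bf K\"ahler}.
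\end{The}

Soheil [Soh22] asked whether this persists in higher dimensions, and Liu [Liu26] gave counterexamples for $n=4$.

\subsection{Generalised volume as a least symplectic volume}\label{subsection:Introd_volume}

The second theorem is the invariance of $F+\Vol$. We state it together with the formula that explains it.

\begin{The-Def}\label{The-Def:volume} (cf.\ [DP21, Theorem and Definition 1.5]) For every H-S metric $\omega$ on a compact complex threefold $X$,
\begin{equation}\label{eqn:min}
F(\omega)+\Vol_\omega(X)=\min\limits_{\Omega\in{\cal C}(\omega)}\,\int\limits_X\frac{\Omega^3}{3!}.
\end{equation}
This number is positive and is the same for all the metrics in the Aeppli class $\{\omega\}_A$. Following [DP21], we denote it by $A=A_{\{\omega\}_A}$ and call it the {\bf generalised volume} of the class.
\end{The-Def}

The only earlier proofs of the two theorems that we know of are those of [DP21]. Both rest on a computation of the first variation of $F$, carried out in every dimension in [DP21, Proposition 3.5]. The difficulty there is that $\rho_\omega$ minimises a norm which itself moves with $\omega$. To handle this, $F$ is compared with an auxiliary functional, a step that requires $F$ to be differentiable. The derivative of that functional is then integrated by parts into ten terms. For $n=3$, what survives turns out to be the opposite of the derivative of the volume.

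We need none of these steps. The quantity minimised in (\ref{eqn:min}) involves no metric and depends only on the De Rham class of $\Omega$, while moving $\omega$ in its Aeppli class translates ${\cal C}(\omega)$ by an exact form. So the invariance comes first, with no differentiation. It shows that $F$ is the cubic polynomial $A-\int_X\omega^3/3!$, from which Theorem \ref{The:critical} follows in a few lines.

The ingredients are known. The expansion (\ref{eqn:cube}) of $\Omega^3$ and the translation by an exact form both occur in [DP21, proof of Corollary 3.7 and $\S.7.3$]. There they are combined with the invariance, already established, to compare torsion forms and to interpret $A$ cohomologically. Liu [Liu26, $\S.2.2$] makes the analogous computation in a K\"ahler class on a surface, after identifying the torsion form by a separate orthogonality argument. Ye [Ye22, $\S.4$] studies the quantity $\sum_k||\rho^k/k!||^2_\omega$ for one completion evolving along the pluriclosed flow. Powers of a completion are also expanded in [YZZ19, $\S.2$] and [Mar26, Lemma 3.4] to obtain positivity. Our contribution is to minimise the symplectic volume over {\it all} the completions, which makes it unnecessary to know how $\rho_\omega$ varies.

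\section{Preliminaries}\label{section:preliminaries}

From now on, $n=3$. This section spells out the definitions and checks two classical pointwise identities.

\subsection{Background}\label{subsection:background}

The metrics in the Aeppli class of $\omega$ are those that differ from $\omega$ by a real $(1,\,1)$-form $\partial a+\bar\partial b$. Averaging such a form with its conjugate, we can write it as $\partial\bar\eta+\bar\partial\eta$, where $\eta=(\bar a+b)/2$ has bidegree $(1,\,0)$. Thus, ${\cal S}_{\{\omega\}}$ consists of the positive definite forms
\begin{equation}\label{eqn:Aeppli}
\omega_\theta:=\omega+(d\theta)^{1,\,1}=\omega+\partial\bar\eta+\bar\partial\eta,
\end{equation}
where $\theta=\eta+\bar\eta$ is a real $1$-form. The metric $\omega$ is {\it critical} for $F$ if $t\mapsto F(\omega_{t\theta})$ has derivative zero at $t=0$ for every real $1$-form $\theta$.

Separating bidegrees, we see that $\rho+\omega+\bar\rho$ is closed if and only if $\partial\rho=0$ and $\bar\partial\rho=-\partial\omega$, that is,
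\begin{equation}\label{eqn:rho}
d\rho=-\partial\omega.
\end{equation}

\begin{Lem-Def}\label{Lem-Def:torsion} If $\omega$ is H-S, equation (\ref{eqn:rho}) has a unique solution $\rho_\omega$ of bidegree $(2,\,0)$ with least $L^2_\omega$-norm. The form $\widetilde\omega:=\rho_\omega+\omega+\bar\rho_\omega$ is the {\bf minimal completion} of $\omega$.
\end{Lem-Def}

\noindent {\it Proof.} (Cf.\ [Liu26, $\S.2.1$].) The solutions form a non-empty affine space, and any two of them differ by a holomorphic $2$-form. The holomorphic $2$-forms on a compact manifold form a finite-dimensional space (by Montel's theorem). Hence this affine space has a unique point nearest to the origin. \hfill $\Box$

\vspace{2ex}

In [DP21], the torsion form is also described as the solution lying in $\mbox{Im}\,\partial^\star_\omega+\mbox{Im}\,\bar\partial^\star_\omega$. Such a solution is orthogonal to the closed $(2,\,0)$-forms, so it is the same nearest point.

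\subsection{Toolbox}\label{subsection:toolbox}

The next lemma amounts to two cases of the Hodge-Riemann relations (see e.g.\ [Voi02, Proposition 6.29]). We verify it directly.

\begin{Lem}\label{Lem:pointwise} Let $\omega$ be a Hermitian metric on a complex threefold.

\vspace{1ex}

(i)\, Every $(2,\,0)$-form $\rho$ satisfies $\omega\wedge\rho\wedge\bar\rho=|\rho|^2_\omega\,dV_\omega$.

\vspace{1ex}

(ii)\, Every $(2,\,1)$-form $\beta$ with $\omega\wedge\beta=0$ satisfies $i\beta\wedge\bar\beta=-|\beta|^2_\omega\,dV_\omega$.
\end{Lem}

\noindent {\it Proof.} At a given point, write $\omega=i\sum_je_j\wedge\bar e_j$, where $e_1,e_2,e_3$ are orthonormal $(1,\,0)$-covectors. Put $E=e_1\wedge e_2\wedge e_3$ and $(\sigma_1,\sigma_2,\sigma_3)=(e_2\wedge e_3,\ e_3\wedge e_1,\ e_1\wedge e_2)$. Then $e_m\wedge\sigma_j=\delta_{mj}E$ and $dV_\omega=iE\wedge\bar E$, so
\begin{equation}\label{eqn:rule}
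i\,e_m\wedge\bar e_k\wedge\sigma_j\wedge\bar\sigma_l=\delta_{mj}\,\delta_{kl}\,dV_\omega.
\end{equation}

(i)\, For $\rho=\sum r_j\,\sigma_j$, (\ref{eqn:rule}) gives $\omega\wedge\rho\wedge\bar\rho=\sum|r_j|^2\,dV_\omega$.

(ii)\, For $\beta=\sum b_{jk}\,\sigma_j\wedge\bar e_k$, we have $\omega\wedge\beta=iE\wedge\sum b_{jk}\,\bar e_j\wedge\bar e_k$, so the hypothesis means that $b_{jk}=b_{kj}$. Then (\ref{eqn:rule}) gives $i\beta\wedge\bar\beta=-\sum b_{jk}\,\overline{b_{kj}}\,dV_\omega=-\sum|b_{jk}|^2\,dV_\omega$. \hfill $\Box$

\section{The energy functional}\label{section:functional}

We prove Theorem and Definition \ref{The-Def:volume} in $\S.$\ref{subsection:invariance} and deduce Theorem \ref{The:critical} from it in $\S.$\ref{subsection:critical}.

\subsection{Invariance of the generalised volume}\label{subsection:invariance}

\noindent {\it Proof of Theorem and Definition \ref{The-Def:volume}.} Let $\Omega=\rho+\omega+\bar\rho$ be any completion of $\omega$. Only the terms of bidegree $(3,\,3)$ survive in its cube, so (i) of Lemma \ref{Lem:pointwise} yields
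\begin{equation}\label{eqn:cube}
\int\limits_X\frac{\Omega^3}{3!}=\int\limits_X\frac{\omega^3}{3!}+\int\limits_X\omega\wedge\rho\wedge\bar\rho=\Vol_\omega(X)+||\rho||^2_\omega.
\end{equation}
Minimising over $\Omega\in{\cal C}(\omega)$ gives (\ref{eqn:min}), and the minimum is at least $\Vol_\omega(X)>0$.

Now let $\omega_\theta=\omega+(d\theta)^{1,\,1}$ be any metric in the Aeppli class of $\omega$. By the definition of a completion,
\begin{equation}\label{eqn:translation}
{\cal C}(\omega_\theta)={\cal C}(\omega)+d\theta.
\end{equation}
In particular, $\omega_\theta$ is H-S. By Stokes's theorem, $\int_X(\Omega+d\theta)^3=\int_X\Omega^3$ for every closed $2$-form $\Omega$. So the minima (\ref{eqn:min}) for $\omega$ and for $\omega_\theta$ are taken over the same set of numbers. \hfill $\Box$

\subsection{Critical points}\label{subsection:critical}

As in [DP21], the critical metrics are first shown to be {\it balanced}, i.e.\ to satisfy $d\omega^2=0$. The last step below is a case of the known fact that a balanced metric with $\partial\bar\partial\omega=0$ is K\"ahler (see [AI01], [IP13]). We prove it by specialising the argument of [Pop15, Proposition 1.1] and [DP21, Proposition 2.6].

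\vspace{2ex}

\noindent {\it Proof of Theorem \ref{The:critical}.} Let $\theta$ be a real $1$-form. For $t$ near $0$, $\omega_{t\theta}$ is a metric and, by Theorem and Definition \ref{The-Def:volume}, $F(\omega_{t\theta})=A-\int_X\omega_{t\theta}^3/3!$. This is a polynomial in $t$. Since $(d\theta)^{1,\,1}\wedge\omega^2=d\theta\wedge\omega^2$ for bidegree reasons, Stokes's theorem gives
$$\frac{d}{dt}\bigg|_{t=0}F(\omega_{t\theta})=-\frac{1}{2}\int\limits_Xd\theta\wedge\omega^2=-\int\limits_X\theta\wedge\omega\wedge d\omega.$$
As $\theta$ is arbitrary, $\omega$ is critical if and only if $\omega\wedge d\omega=0$. In particular, K\"ahler metrics are critical.

Conversely, suppose that $\omega\wedge d\omega=0$. Its $(3,\,2)$-component $\omega\wedge\partial\omega$ then vanishes. Using in turn (ii) of Lemma \ref{Lem:pointwise}, equation (\ref{eqn:rho}) and Stokes's theorem, we get
$$||\partial\omega||^2_\omega=-i\int\limits_X\partial\omega\wedge\overline{\partial\omega}=-i\int\limits_Xd\rho_\omega\wedge d\bar\rho_\omega=0.$$
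Hence $d\omega=\partial\omega+\overline{\partial\omega}=0$. \hfill $\Box$

\section{Cohomological consequences}\label{section:consequences}

Both theorems are now proved. We end by noting that the same argument recovers the transformation law of the torsion form, the De Rham interpretation of $A$ and the obstruction to the existence of a K\"ahler metric in the class, obtained in [DP21, Corollary 3.7, $\S.7.3$ and Corollary 4.2].

\begin{Cor}\label{Cor:torsion} Let $\omega$ be an H-S metric on a compact complex threefold $X$.

\vspace{1ex}

(a)\, For every metric $\omega_\theta$ as in (\ref{eqn:Aeppli}), we have $\widetilde{\omega_\theta}=\widetilde\omega+d\theta$ and $\rho_{\omega_\theta}=\rho_\omega+\partial\eta$.

\vspace{1ex}

(b)\, The De Rham class of $\widetilde\omega$ depends only on $\{\omega\}_A$, and $A=\{\widetilde\omega\}_{DR}^3/3!$.

\vspace{1ex}

(c)\, If $\{\omega\}_A$ contains a K\"ahler metric, then $\bar\rho_\omega$ is $\bar\partial$-exact.
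\end{Cor}

\noindent {\it Proof.} (a)\, By (\ref{eqn:cube}), the minimal completion of a metric is the unique minimiser of $\int_X\Omega^3$ among its completions. The translation (\ref{eqn:translation}) preserves this integral, so it takes $\widetilde\omega$ to $\widetilde{\omega_\theta}$. The second identity is the $(2,\,0)$-component of the first.

(b)\, This follows from (a) and from (\ref{eqn:cube}) with $\Omega=\widetilde\omega$.

(c)\, If $\omega_\theta$ is K\"ahler, then $\rho_{\omega_\theta}=0$, so $\bar\rho_\omega=-\bar\partial\bar\eta$ by (a). \hfill $\Box$

\vspace{3ex}

\noindent {\bf References.}

\vspace{1ex}

\noindent [AI01]\, B. Alexandrov, S. Ivanov --- {\it Vanishing Theorems on Hermitian Manifolds} --- Differential Geom. Appl. {\bf 14}, no. 3 (2001), 251-265.

\vspace{1ex}

\noindent [DP21]\, S. Dinew, D. Popovici --- {\it A Generalised Volume Invariant for Aeppli Cohomology Classes of Hermitian-Symplectic Metrics} --- Adv. Math. (2021), article 108056. Statement numbers refer to arXiv e-print 2007.10647.

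\vspace{1ex}

\noindent [IP13]\, S. Ivanov, G. Papadopoulos --- {\it Vanishing Theorems on $(l|k)$-strong K\"ahler Manifolds with Torsion} --- Adv. Math. {\bf 237} (2013), 147-164.

\vspace{1ex}

\noindent [Liu26]\, H. Liu --- {\it Non-K\"ahler Critical Hermitian Metrics of the Dinew--Popovici Functional} --- arXiv e-print 2609.08113.

\vspace{1ex}

\noindent [Mar26]\, S. Marouani --- {\it Energy Functionals on SKT, Balanced and Hermitian-Symplectic Hyperbolic Manifolds} --- arXiv e-print 2612.05341.

\vspace{1ex}

\noindent [Pop15]\, D. Popovici --- {\it Aeppli Cohomology Classes Associated with Gauduchon Metrics on Compact Complex Manifolds} --- Bull. Soc. Math. France {\bf 143}, no. 4 (2015), 763-800.

\vspace{1ex}

\noindent [Soh22]\, E. Soheil --- {\it Properties of Critical Points of the Dinew-Popovici Energy Functional} --- arXiv e-print 2209.02615.

\vspace{1ex}

\noindent [ST10]\, J. Streets, G. Tian --- {\it A Parabolic Flow of Pluriclosed Metrics} --- Int. Math. Res. Notices (2010), no. 16, 3101-3133.

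\vspace{1ex}

\noindent [Voi02]\, C. Voisin --- {\it Hodge Theory and Complex Algebraic Geometry. I} --- Cambridge Studies in Advanced Mathematics {\bf 76}, Cambridge University Press, 2002.

\vspace{1ex}

\noindent [Ye22]\, Y. Ye --- {\it Pluriclosed Flow and Hermitian-Symplectic Structures} --- arXiv e-print 2207.12643.

\vspace{1ex}

\noindent [YZZ19]\, S.-T. Yau, Q. Zhao, F. Zheng --- {\it On Strominger K\"ahler-like Manifolds with Degenerate Torsion} --- arXiv e-print 1908.05322v2.

\end{document}
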